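\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}

\title{The bridge representation of the Airy line ensemble\\ up to the optimal mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Vir\'ag showed that the top $k$ lines of the Airy line ensemble can be rebuilt, up to a small total variation error, by joining grid values of the top $2k$ lines with Brownian bridges. Their theorem needs a mesh below $k^{-2/3}$. We prove that the representation holds up to mesh $ck^{1/3}/\log k$, and that it fails beyond mesh $Ck^{1/3}/\log k$. On fine grids we obtain a smaller error and smaller groups of interacting bridges. We also show that all the lines together obey an exact L\'evy modulus of continuity, with constant $\sqrt{10}$. The main tool is a product formula for the probability that Brownian bridges with arbitrary endpoints do not intersect.
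\end{abstract}

\section{Introduction}

The Airy line ensemble of Pr\"ahofer and Spohn~\cite{PS} is the edge limit of nonintersecting Brownian motions and of many models in the Kardar--Parisi--Zhang class. This paper asks how much of the ensemble must be revealed before its top lines can be filled in with Brownian bridges. Earlier work is discussed in Section~\ref{S:related}.

\subsection*{The setting}

Let $\cL_1>\cL_2>\cdots$ be the \textbf{parabolic Airy line ensemble}, so that $\cA(s)=\cL(s)+s^2$ is stationary. The line $\cA_k$ stays near $-\kappa k^{2/3}$, where $\kappa=(3\pi/2)^{2/3}$. Lines at depth $k$ are thus about $k^{-1/3}$ apart, and a Brownian motion covers this distance in time $k^{-2/3}$.

By the Brownian Gibbs property of Corwin and Hammond~\cite{CH}, the top $n$ lines on an interval, given everything else, are Brownian bridges of variance $2$ conditioned to avoid each other and the floor $\cL_{n+1}$. For large $n$ this conditioning is very singular, and the floor is an unknown rough curve. The bridge representation of Dauvergne and Vir\'ag~\cite{DV} discards the floor, along with the conditions between well separated lines.

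\subsection*{The bridge representation and its range}

Fix $n,\ell\in\N$, $t>0$ and $\delta\in(0,\infty]$. Let $h=t/\ell$ be the \textbf{mesh}, let $s_j=jh$, and write $[n]=\{1,\dots,n\}$. Define a graph $G$ on $[n]\times[\ell]$ by joining $(i,j)$ to $(i+1,j)$ when $\cL_i-\cL_{i+1}\le\delta$ at one or both of the times $s_{j-1},s_j$. Given $\cL$, attach to each vertex $(i,j)$ an independent Brownian bridge of variance $2$ on $[s_{j-1},s_j]$, from $\cL_i(s_{j-1})$ to $\cL_i(s_j)$. Condition the bridges within each component of $G$ not to intersect, and concatenate them in $j$. The resulting ensemble $\cB=(\cB_1,\dots,\cB_n)$ is the \textbf{bridge representation}.

The main theorem of~\cite{DV}, Theorem 1.1 there, concerns the parameters
\begin{equation}\label{E:old}
n=2k,\qquad h\le k^{-2/3-\gamma},\qquad \delta=k^{-1/3-\gamma/4},\qquad C\frac{\log\log k}{\log k}\le\gamma\le2 .
\end{equation}
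It bounds the total variation distance between the top $k$ lines of $\cB$ and $\cL$ by $\ell\exp(-c\gamma k^{\gamma/12})$. Our main theorem places no restriction on $h$ or $\delta$.

\begin{theorem}\label{T:main}
There are universal constants $c,C>0$ such that for all integers $1\le m\le k$, with $n=k+m$, and for all $t,\ell,\delta$,
\begin{equation}\label{E:main}
\dtv\big(\cB|_{[k]\times[0,t]},\cL|_{[k]\times[0,t]}\big)
\le C\ell k\Big(1+\frac{\delta^2}{h}\Big)e^{-\delta^2/(2h)}
+C\ell k^2\exp\Big(-\frac{cm}{1+hk^{2/3}}\Big).
\end{equation}
The first term is $0$ when $\delta=\infty$. The same bound holds for the distance between the pairs $(\cB|_{[k]\times[0,t]},\cZ)$ and $(\cL|_{[k]\times[0,t]},\cZ)$, where $\cZ$ consists of all grid values $\cL_i(s_j)$ and all lines $\cL_i|_{[0,t]}$ with $i>n$.
\end{theorem}

In the range~\eqref{E:old}, the bound is at most $C\ell k^2\exp(-ck^{\gamma/2})$. More importantly, for $n=2k$ it tends to $0$ as $k\to\infty$ whenever
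\[
\delta\ge2\sqrt{h\log(k\ell)}\qquad\text{and}\qquad h+k^{-2/3}\le \frac{c_0k^{1/3}}{\log(k\ell)},
\]
where $c_0>0$ is universal. So if $\ell$ grows at most polynomially in $k$, the mesh can be of order $k^{1/3}/\log k$. This is longer than the time scale $k^{-2/3}$ by almost a factor of $k$, and no larger order is possible.

\begin{theorem}\label{T:fail}
There is a universal constant $C_0$ such that if $n\to\infty$ and $t,\ell,\delta$ vary in any way subject to $h\ge C_0n^{1/3}/\log n$, then
\[
\dtv\big(\cB|_{[2]\times[0,t]},\cL|_{[2]\times[0,t]}\big)\to1 .
\]
\end{theorem}

These theorems locate the transition up to a constant factor; we do not determine the constant. The exponent $\delta^2/(2h)$ in~\eqref{E:main} is also optimal, see Remark~\ref{R:half}.

When $h\gg k^{-2/3}$, the admissible values of $\delta$ exceed the typical gap at depth $k$, and one should not expect small components. What Theorem~\ref{T:main} provides there is independence at a distance: given the grid, the top $k$ lines are nearly independent of all lines past a buffer of $m\asymp(1+hk^{2/3})\log(k\ell)$ indices. On fine grids, the freedom to take $\delta$ close to $\sqrt h$ makes the components very small.

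\begin{prop}\label{P:components}
Fix $\gamma,t>0$. Let $n=2k$, $\ell=\lceil tk^{2/3+\gamma}\rceil$ and $\delta=\sqrt h\log k$, so that the bound~\eqref{E:main} decays faster than any power of $k$. With probability tending to $1$ as $k\to\infty$, every component of $G$ has size at most
\[
\sqrt{3+\frac{10}{3\gamma}} .
\]
\end{prop}

The corresponding bound in \cite[Proposition 1.2]{DV}, for the larger $\delta$ in~\eqref{E:old}, is $14(1+1/\gamma)$. For $\gamma>10/3$, Proposition~\ref{P:components} says that with high probability no bridge is conditioned at all.

\subsection*{A modulus of continuity for the whole ensemble}

The second main result of~\cite{DV}, Theorem 1.4 there, bounds the increments of $\cL_k$ over time $r$ by a random multiple of $\sqrt{r\log(1+1/r)}\,\log^dk$, for an unspecified $d$. The estimates of Wu~\cite{Wu} and a union bound give $d=1/2$. In fact no factor depending on $k$ is needed, and there is an exact constant.

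\begin{theorem}\label{T:levy}
Fix $t>0$ and let
\[
\omega(r)=\sup\{|\cL_k(s)-\cL_k(s')|:k\in\N,\ s,s'\in[0,t],\ |s-s'|\le r\}.
\]
Almost surely, $\omega(t)<\infty$ and
\[
\lim_{r\to0}\frac{\omega(r)}{\sqrt{r\log(1/r)}}=\sqrt{10}.
\]
\end{theorem}

For one line the constant is $2$. The extra factor $\sqrt{5/2}$ appears because about $r^{-3/2}$ lines look Brownian at time scale $r$, so the number of competing increments is $r^{-5/2}$ in place of $r^{-1}$.

\subsection*{A product formula for nonintersecting bridges}

Theorems~\ref{T:main} and~\ref{T:fail} both rest on a statement about deterministic endpoints. Fix $h>0$ and strictly decreasing vectors $x,y\in\R^N$, with gaps $u_a=x_a-x_{a+1}$ and $v_a=y_a-y_{a+1}$. Take independent Brownian bridges of variance $2$ on $[0,h]$, the $a$th going from $x_a$ to $y_a$. Let $P_{[i,j]}$ be the probability that those with indices $i,\dots,j$ do not intersect.

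\begin{theorem}\label{T:product}
There are numbers $R_{ij}\in(0,1)$, $i<j$, with $R_{ij}$ depending only on $h$ and the endpoints indexed by $i,\dots,j$, such that for all $i<j$,
\begin{equation}\label{E:product}
P_{[i,j]}=\prod_{i\le a<b\le j}(1-R_{ab}),\qquad
R_{ij}=\exp\Big(-\frac1{2h}\sum_{a,b=i}^{j-1}\Pi^{ij}_{ab}\,u_av_b\Big),
\end{equation}
where $\Pi^{ij}$ is a doubly stochastic matrix. In particular, with $d=j-i$,
\begin{equation}\label{E:twosided}
d\Big(\prod_{a=i}^{j-1}u_av_a\Big)^{1/d}\le -2h\log R_{ij}\le
\Big(\sum_{a=i}^{j-1}u_a^2\Big)^{1/2}\Big(\sum_{a=i}^{j-1}v_a^2\Big)^{1/2}.
\end{equation}
\end{theorem}

We will see that $R_{ij}$ controls the interaction between lines $i$ and $j$. For gaps of order $k^{-1/3}$, it decays exponentially in $j-i$ on the scale $hk^{2/3}$. The first inequality in~\eqref{E:twosided} leads to Theorem~\ref{T:main}, and the second to Theorem~\ref{T:fail}.

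\subsection{Related work}\label{S:related}

The bridge representation was introduced in~\cite{DV} and used to construct the directed landscape~\cite{DOV}. Huang and Yang~\cite{HY} recently proved concentration estimates with a half-space version in view. We know of no earlier extension of the range~\eqref{E:old} to coarser grids. From~\cite{DV} we use the definition of $\cB$ and three tail estimates, and our proof of Proposition~\ref{P:components} is a higher order version of their difference quotient bound for close points.

Hammond~\cite{Ham}, Calvert, Hammond and Hegde~\cite{CHH} and Dauvergne~\cite{Dau} compare a fixed number of lines with Brownian motion or Brownian bridge through Radon--Nikodym derivatives, with constants depending on that number. Aggarwal and Huang~\cite{AH1,AH2} prove concentration estimates for large families of nonintersecting bridges and characterize the Airy line ensemble. Gaussian free field limits for the deep lines are obtained in~\cite{DFZ,GZ}.

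The idea of treating the Airy line ensemble as a log-concave perturbation of Brownian motions, and applying Harg\'e's inequality~\cite{Har}, is due to Wu~\cite{Wu}. Lemma~\ref{L:convex} is a form of that result. The upper bound in Theorem~\ref{T:levy} follows quickly by combining it with the rigidity estimate of~\cite{DV}.

The ingredients of Theorem~\ref{T:product} are classical: the Karlin--McGregor formula~\cite{KM}, the Desnanot--Jacobi identity, and multivariate total positivity~\cite{KR}. Two-sided bounds of a different kind for the Karlin--McGregor determinant are derived from the Harish-Chandra--Itzykson--Zuber integral in~\cite{MRTZ}.

\subsection*{Organization of the paper}

Section~\ref{S:prelim} collects known results. In Section~\ref{S:bridges} we prove Theorem~\ref{T:product} and two decoupling inequalities for deterministic endpoints. Section~\ref{S:gaps} studies gaps at a fixed time and proves Proposition~\ref{P:components}. Theorems~\ref{T:main}, \ref{T:fail} and~\ref{T:levy} are proven in Sections~\ref{S:main}, \ref{S:fail} and~\ref{S:levy}.

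\section{Preliminaries}\label{S:prelim}

Brownian motions and bridges have variance $2$ unless stated otherwise. The constants $c,C>0$ may change between lines, and are universal unless we say otherwise. An inequality between functions is meant to hold on their whole domain.

\subsection*{Nonintersecting bridges}

In the setting of Theorem~\ref{T:product}, for an interval of indices $I$, let $\mu_I$ be the law of the bridges $(X_a)_{a\in I}$ conditioned not to intersect. We set $P_I=1$ if $|I|\le1$, and write $\mu_I|_J$ for the marginal of $\mu_I$ on the lines in $J\subset I$.

\begin{lemma}[{\cite[Lemmas 2.6 and 2.7]{CH}}]\label{L:mono}
The law of finitely many Brownian bridges, conditioned to avoid each other and to stay above a floor (possibly $-\infty$), is stochastically increasing in the endpoints and in the floor.
\end{lemma}

Nonintersection is a convex condition jointly in the endpoints and the centered bridges. By Pr\'ekopa's theorem~\cite{Pre}, $P_I$ is therefore a log-concave function of $(x,y)$, when extended by $0$ to unordered endpoints.

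We use two inequalities for a random vector $Y$ whose law has a log-concave density with respect to that of a Gaussian vector $Y'$ with covariance $\Sigma$. For Lipschitz $f$ and convex $g$,
\begin{equation}\label{E:BLH}
\Var f(Y)\le\E\langle\Sigma\nabla f(Y),\nabla f(Y)\rangle,\qquad
\E g(Y-\E Y)\le\E g(Y'-\E Y').
\end{equation}
These are due to Brascamp and Lieb \cite[Theorem 4.1]{BL} and Harg\'e \cite[Theorem 1.1]{Har}, respectively.

\subsection*{Dyson's Brownian motion and the Airy line ensemble}

Let $W^N_1>\dots>W^N_N$ be nonintersecting Brownian motions of variance $1$ started at $0$, and put
\[
\cC^N_i(s)=N^{1/6}\big(W_i^N(1+2sN^{-1/3})-2\sqrt N-2sN^{1/6}\big).
\]
Then $\cC^N\to\cL$ in law, uniformly on compact sets (\cite{CH}, see \cite[Theorem 2.4]{DV}). Given $\cC^N(s_0),\dots,\cC^N(s_\ell)$, the restrictions of $\cC^N$ to the grid intervals are independent, each with law $\mu_{[1,N]}$ for the appropriate endpoints. The vector $\xi=\cC^N(0)$ is the edge-scaled spectrum of the Gaussian unitary ensemble (GUE). By Brownian scaling,
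\begin{equation}\label{E:scaling}
\cC^N(s)\overset{d}{=}\sqrt{1+2sN^{-1/3}}\,(\xi+2N^{2/3})-2N^{2/3}-2sN^{1/3}.
\end{equation}
The tail bounds in \cite[Theorem 3.1]{DV} show that $\E\xi_i$ is bounded in $N$ for each $i$. We also need the rigidity estimate \cite[Corollary 6.3]{DV}: for $k\in\N$, $t>0$ and $a>C\log(k+1)$,
\begin{equation}\label{E:rigid}
\p\Big(\sup_{s\in[0,t]}|\cA_k(s)+\kappa k^{2/3}|>ak^{-1/3}\Big)\le C(t+1)e^{-a/10}.
\end{equation}

\begin{lemma}[after Wu~\cite{Wu}]\label{L:convex}
Let $g\ge0$ be a continuous convex function on $C([0,t])^p$ that is unchanged by adding constants to the $p$ paths. Let $B$ consist of $p$ independent Brownian motions. Applying $g$ to the top $p$ lines, we have $\E g(\cC^N-\E\cC^N)\le\E g(B)$ for $N\ge p$, and $\E g(\cA)\le\E g(B)$.
\end{lemma}

\begin{proof}
Let $\Delta(z)=\prod_{a<b}(z_a-z_b)_+$. Relative to independent Brownian motions, the values $z^1,\dots,z^q$ of $W^N$ at finitely many positive times have density proportional to $\Delta(z^1)\Delta(z^q)$ times the nonintersection probabilities between consecutive times. This is log-concave. So~\eqref{E:BLH} gives the first claim for the piecewise linear interpolations of both processes. The interpolation of $B$ is a conditional expectation of $B$, so its contribution is at most $\E g(B)$ by Jensen's inequality. Now refine the partition and use Fatou's lemma. By~\eqref{E:scaling}, $\E\cC_i^N(s)-\E\cC_i^N(0)\to-s^2$ uniformly on $[0,t]$, and Fatou's lemma gives the second claim.
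\end{proof}

\subsection*{Determinantal processes}

Both $\xi$ and $\cL(0)$ are determinantal, with kernels that are orthogonal projections. The kernel of $\cL(0)$ is $\int_0^\infty\Ai(z+\lambda)\Ai(z'+\lambda)\,d\lambda$. For a process with projection kernel $K$ and intensity $\rho(z)=K(z,z)$, the number of points in a set $S$ with $\int_S\rho<\infty$ is a sum of independent Bernoulli variables \cite[Theorem 4.5.3]{HKPV}, and
\begin{equation}\label{E:void}
\p(\text{no point in }S)=\det(1-K|_S)\le\exp\Big(-\int_S\rho\Big).
\end{equation}
By Fischer's inequality for the positive operator $1-K$, these void events are nonpositively correlated for disjoint sets. Finally, condition on points at $z_0,\dots,z_d$ and remove them. The resulting reduced Palm process is determinantal, and its kernel is $K$ minus the projection onto the span of the functions $K(\cdot,z_a)$, see~\cite{ST}.

\section{Decoupling nonintersecting Brownian bridges}\label{S:bridges}

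Throughout this section the endpoints are deterministic. For strictly decreasing $x,y\in\R^d$, let $F(x,y)=\det[e^{x_ay_b/(2h)}]_{a,b=1}^d$. The Karlin--McGregor formula reads
\begin{equation}\label{E:KM}
P_{[1,d]}=F(x,y)\,e^{-\langle x,y\rangle/(2h)} .
\end{equation}
In particular $F>0$. The doubly stochastic matrices in Theorem~\ref{T:product} come from the next lemma.

\begin{lemma}\label{L:stochastic}
The matrix $\Pi_{ab}(x,y)=2h\,\partial_{x_a}\partial_{y_b}\log F(x,y)$ is doubly stochastic.
\end{lemma}

\begin{proof}
Adding $\lambda$ to every $y_b$ multiplies $F$ by $\exp(\lambda\sum_ax_a/(2h))$. Hence $2h\sum_b\partial_{y_b}\log F=\sum_ax_a$, and differentiating in $x_a$ shows that the rows of $\Pi$ sum to $1$. By symmetry, so do the columns.

To prove nonnegativity, call $f\ge0$ log-supermodular if $f(z\vee z')f(z\wedge z')\ge f(z)f(z')$, with coordinatewise maximum and minimum. This property is preserved by products, by pointwise limits, and by integrating out variables \cite[Proposition 3.2]{KR}. It holds for the heat kernel $\varphi_s(z,z')=(4\pi s)^{-1/2}e^{-(z-z')^2/(4s)}$ and for $\one(z>z')$, as functions on $\R^2$. Therefore, with $z^0=x$ and $z^q=y$, it holds for
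\[
(x,y)\mapsto\int\prod_{p=1}^q\prod_{a=1}^d\varphi_{h/q}(z_a^{p-1},z_a^p)\prod_{p=1}^{q-1}\one(z_1^p>\dots>z_d^p)\,dz^1\cdots dz^{q-1}.
\]
As $q\to\infty$ along powers of $2$, this converges to $P_{[1,d]}\prod_a\varphi_h(x_a,y_a)$. By~\eqref{E:KM}, the limit is $F$ times positive functions of single coordinates. So $F$ is log-supermodular on the open lattice of strictly decreasing $x,y$, and the mixed second derivatives of $\log F$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:product}]
Fix $i<j$. Let $x^+=(x_i,\dots,x_{j-1})$ and $x^-=(x_{i+1},\dots,x_j)$, and define $y^\pm$ in the same way. Set
\[
R_{ij}=\frac{F(x^+,y^-)F(x^-,y^+)}{F(x^+,y^+)F(x^-,y^-)} .
\]
Write $F_I$ for the principal minor of $[e^{x_ay_b/(2h)}]$ indexed by $I$, with $F_\emptyset=1$. The Desnanot--Jacobi identity states that
\[
F_{[i,j]}F_{[i+1,j-1]}=F(x^+,y^+)F(x^-,y^-)-F(x^+,y^-)F(x^-,y^+).
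\]
Divide by the first term on the right. The exponential factors in~\eqref{E:KM} cancel, leaving
\[
\frac{P_{[i,j]}P_{[i+1,j-1]}}{P_{[i,j-1]}P_{[i+1,j]}}=1-R_{ij}.
\]
The product formula follows by induction on $j-i$.

Next, $u=x^+-x^-$ and $v=y^+-y^-$ are exactly the vectors of gaps with indices $i,\dots,j-1$. Thus
\begin{align*}
-\log R_{ij}&=\int_0^1\!\!\int_0^1\partial_\sigma\partial_\tau\log F(x^-+\sigma u,\,y^-+\tau v)\,d\sigma\,d\tau=\frac{\langle u,\Pi^{ij}v\rangle}{2h},\\
\text{where}\quad\Pi^{ij}&=\int_0^1\!\!\int_0^1\Pi(x^-+\sigma u,\,y^-+\tau v)\,d\sigma\,d\tau .
\end{align*}
All arguments here are strictly decreasing vectors, so $\Pi^{ij}$ is doubly stochastic by Lemma~\ref{L:stochastic}. The first inequality in~\eqref{E:twosided} is the arithmetic-geometric mean inequality with weights $\Pi^{ij}_{ab}/d$. The second holds because a doubly stochastic matrix has Euclidean operator norm $1$.
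\end{proof}

Our first decoupling inequality removes all lines that lie past a buffer.

\begin{prop}\label{P:buffer}
Let $k<n<N$, $I=[1,k]$ and $I'=[n+1,N]$. Then
\[
\dtv\big(\mu_{[1,N]}|_{I\cup I'},\ \mu_{[1,n]}|_I\otimes\mu_{[1,N]}|_{I'}\big)\le2\sum_{i\in I}\sum_{j\in I'}R_{ij}.
\]
\end{prop}

\begin{proof}
Let $J=[k+1,n]$, and sample $X_I,X_J,X_{I'}$ independently from $\mu_I,\mu_J,\mu_{I'}$. Let $U=\{X_k>X_{k+1}\}$ and $V=\{X_n>X_{n+1}\}$. Conditioning on $U$, on $V$, or on $U\cap V$ produces $\mu_{[1,n]}$, $\mu_{[k+1,N]}$, or $\mu_{[1,N]}$. By~\eqref{E:product},
\[
\theta:=\frac{\p(U\cap V)}{\p(U)\p(V)}=\frac{P_{[1,N]}P_{[k+1,n]}}{P_{[1,n]}P_{[k+1,N]}}=\prod_{i\in I}\prod_{j\in I'}(1-R_{ij}).
\]
Given $X_I$ and $X_{I'}$, the event $V$ imposes a floor on $X_J$, and the event $U$ is decreasing in $X_J$. Lemma~\ref{L:mono} gives
\[
\p(U\cap V\mid X_I,X_{I'})\le\p(U\mid X_I)\,\p(V\mid X_{I'}).
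\]
Dividing by $\p(U)\p(V)$ turns this into the inequality of measures
\[
\theta\,\mu_{[1,N]}|_{I\cup I'}\le\mu_{[1,n]}|_I\otimes\mu_{[k+1,N]}|_{I'} .
\]
The two probability measures here are therefore within $1-\theta$ in total variation, and so are their marginals on $I'$. Conclude by the triangle inequality and the bound $1-\theta\le\sum R_{ij}$.
\end{proof}

The second inequality cuts the ensemble between two adjacent lines. For $1\le i<N$, let
\begin{equation}\label{E:pi}
p_i=\frac{P_{[1,N]}}{P_{[1,i]}P_{[i+1,N]}}=\prod_{a\le i<b}(1-R_{ab}),\qquad D_i=\min_{[0,h]}(X_i-X_{i+1}).
\end{equation}
Thus $p_i$ is the probability that independent samples of $\mu_{[1,i]}$ and $\mu_{[i+1,N]}$ avoid each other. We bound it using only the conditioned law, with no loss in $N$.

\begin{prop}\label{P:cut}
For every $r>0$ we have $1-p_i\le(1+h/r^2)\,\mu_{[1,N]}(D_i<r)$.
\end{prop}

\begin{proof}
Let $\nu=\mu_{[1,i]}\otimes\mu_{[i+1,N]}$, $p=p_i$, $D=D_i$ and $q=\mu_{[1,N]}(D\ge r)$. Since $\nu(D=0)=0$,
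\[
\nu(D\le0)=1-p,\qquad\nu(0\le D<r)=p(1-q),\qquad\nu(D\ge r)=pq .
\]
For a finite set $T\subset(0,h)$, let $D^T=\min_T(X_i-X_{i+1})$. The $\nu$-law of $X|_T$ has a log-concave density with respect to independent bridges, as this density is proportional to a product of nonintersection probabilities. Under independent bridges, $X_i(s)-X_{i+1}(s)$ has variance at most $h$. So with $\phi(z)=\min(z_+/r,1)$, the first inequality in~\eqref{E:BLH} gives
\[
\Var_\nu\phi(D^T)\le\frac h{r^2}\,\nu(0<D^T<r).
\]
Let $T$ increase to a dense set, so that $D^T\downarrow D$. The variance of $\phi(D)$ is at least the product of the probabilities of the values $0$ and $1$. Hence $(1-p)pq\le hr^{-2}p(1-q)$. Cancel $p$ and use $1-p\le(1-q)+q(1-p)$.
\end{proof}

\section{Gaps in the GUE and Airy point processes}\label{S:gaps}

To apply~\eqref{E:twosided} we need a lower bound on the geometric mean of the gaps, and an upper bound on their sum of squares. We prove the former for the GUE points $\xi$, uniformly in $N$.

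\begin{lemma}\label{L:geometric}
For $1\le i<j\le N$ and $d=j-i$,
\[
\p\Big(\prod_{a=i}^{j-1}(\xi_a-\xi_{a+1})\le(cj^{-1/3})^d\Big)\le Cje^{-d}.
\]
\end{lemma}

\begin{proof}
Let $K$ and $\rho>0$ be the kernel and intensity of $\xi$, and let $w(z)=\int_z^\infty\rho$.

\textbf{Step 1: Bounding the intensity.} We claim that
\begin{equation}\label{E:rho}
\rho(z)\le C(1+w(z))^{1/3}\qquad\text{for all }z\in\R.
\end{equation}
Put $\lambda=2\sqrt N+zN^{-1/6}$. Then $\rho(z)=N^{-1/6}\sum_{p=0}^{N-1}\psi_p(\lambda)^2$, where the $\psi_p$ are the orthonormal Hermite functions for the weight $e^{-\lambda^2/2}$. For $\theta>0$, Mehler's formula gives
\[
\sum_{p=0}^{N-1}\psi_p(\lambda)^2\le\sum_{p=0}^\infty e^{\theta(N-p-1/2)}\psi_p(\lambda)^2
=\frac{\exp\big(\theta N-\frac{\lambda^2}2\tanh\frac\theta2\big)}{\sqrt{4\pi\sinh\theta}} .
\]
Let $b=\max(1,-z)$, so that $\lambda^2\ge4N-4bN^{1/3}$. Since $\theta/2-\theta^3/24\le\tanh(\theta/2)\le\theta/2$, the exponent is at most $N\theta^3/12+bN^{1/3}\theta$. Taking $\theta=N^{-1/3}/b$ yields $\rho(z)\le C\sqrt b$.

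G\"otze and Tikhomirov~\cite{GT} proved that the expected spectral distribution function of the GUE is uniformly within $C/N$ of the semicircle distribution function. Hence $w(z)\ge c|z|^{3/2}-C$ for $-2N^{2/3}\le z\le0$. This proves~\eqref{E:rho} when $\lambda\ge0$. The case $\lambda<0$ follows because $\rho$ is even in $\lambda$ and $w$ is decreasing.

\textbf{Step 2: Comparison with a Poisson process.} Consider the intensity of tuples $z_0>\dots>z_d$ of \emph{consecutive} points. It equals $\det[K(z_a,z_b)]$ times the probability that the reduced Palm process has no point in $(z_d,z_0)$. The Palm kernel differs from $K$ by a projection of trace $d+1$. By Hadamard's inequality and~\eqref{E:void}, the intensity is at most
\[
\exp\big(d+1-(w(z_d)-w(z_0))\big)\prod_{a=0}^d\rho(z_a).
\]
Let $\tilde u_a=w(\xi_{a+1})-w(\xi_a)$. Bound the contribution of the tuple $(\xi_i,\dots,\xi_j)$ by the sum over all consecutive tuples, and change variables from $z_a$ to $w(z_a)$. This gives
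\[
\E\Big[\prod_{a=i}^{j-1}\tilde u_a^{-1/2};\ w(\xi_j)\le4j\Big]\le4je^{d+1}\Big(\int_0^\infty u^{-1/2}e^{-u}du\Big)^d=4ej\,(e\sqrt\pi)^d .
\]
With $\epsilon=e^{-4}/\pi$, Markov's inequality shows that the event $\{w(\xi_j)\le4j,\ \prod\tilde u_a\le\epsilon^d\}$ has probability at most $4eje^{-d}$.

If $w(\xi_j)>4j$, then a half-line with expected count $4j$ contains fewer than $j$ points. By the Chernoff bound for Bernoulli sums, this has probability at most $e^{-j}\le e^{-d}$. If $w(\xi_j)\le4j$, then~\eqref{E:rho} gives $\tilde u_a\le Cj^{1/3}(\xi_a-\xi_{a+1})$ for all $a<j$. The lemma follows.
\end{proof}

\begin{lemma}\label{L:squares}
Let $x=\cL(0)$. With probability tending to $1$ as $n\to\infty$, we have $\sum_{a=1}^{2n-1}(x_a-x_{a+1})^2\le Cn^{1/3}$.
\end{lemma}

\begin{proof}
Let $b=2\kappa(2n)^{2/3}$. By~\eqref{E:rigid}, $\p(x_{2n}\ge-b)\to1$. Define
\[
V=\iint_{-b<z<z'<0}\one\big(\text{no point in }(z,z')\big)\,dz\,dz'.
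\]
The points divide $[-b,0]$ into intervals whose squared lengths sum to $2V$. Splitting each gap at $0$, we see that when $x_{2n}\ge-b$ the sum in the lemma is at most $(\sqrt{2V}+|x_1|)^2$.

The Airy intensity $\int_z^\infty\Ai^2$ is positive and asymptotic to $\sqrt{|z|}/\pi$ as $z\to-\infty$, so it is at least $c\sqrt{1+|z|}$ for $z\le0$. By~\eqref{E:void}, an interval $(z,z+L)\subset(-\infty,0)$ is empty with probability at most $\exp(-cL\sqrt{1+|z|})$. Hence $\E V\le C\sqrt b$.

In $\Var V$, disjoint pairs of intervals contribute at most $0$. For overlapping pairs, bound the covariance by the probability that their union $(z,z+L)$ is empty. Integrating out the two inner endpoints gives
\[
\Var V\le C\int_{-b}^0\int_0^\infty L^2e^{-cL\sqrt{1+|z|}}\,dL\,dz\le C.
\]
Chebyshev's inequality completes the proof.
\end{proof}

We finish the section with the components of $G$.

\begin{proof}[Proof of Proposition~\ref{P:components}]
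Fix an integer $p\ge2$. Constants in this proof may depend on $p,\gamma,t$. Let $b=2\kappa(2k)^{2/3}$, and let $\Omega$ be the event that
\[
|\cA_i(s_j)|\le b\quad\text{and}\quad|\cA_i(s_j)-\cA_i(s_{j-1})|\le\delta\qquad\text{for all }(i,j)\in[2k]\times[\ell].
\]
Lemma~\ref{L:convex}, applied to exponentials of an increment, shows that each increment exceeds $\delta$ in absolute value with probability at most $2e^{-\delta^2/(4h)}$. With~\eqref{E:rigid}, this shows that $\p(\Omega^c)$ decays faster than any power of $k$.

Let $Y_p$ be the number of pairs $(i,j)$ for which $(i,j),\dots,(i+p-1,j)$ lie in one component. On $\Omega$, each such pair gives $p$ points of $\cA(s_j)$ in $[-b,b]$ that are within $3p\delta$ of each other.

The $p$-point correlation function $\rho_p(z)$ is the Gram determinant of the vectors $\phi(z_a)=\Ai(z_a+\cdot)\in L^2(0,\infty)$. For $z_1>\dots>z_p\ge-b$, it equals $\Delta(z)^2$ times the Gram determinant of the divided differences $\phi[z_1,\dots,z_{q+1}]$, $0\le q<p$. The $q$th divided difference is an average of $\phi^{(q)}/q!$ over $[z_p,z_1]$. The function $\Ai^{(q)}$ decays rapidly at $+\infty$ and is $O(|z|^{q/2-1/4})$ at $-\infty$. So Hadamard's inequality gives
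\[
\rho_p(z)\le\Delta(z)^2\prod_{q=0}^{p-1}\int_{-b}^\infty(\Ai^{(q)})^2\le C\Delta(z)^2b^{p^2/2}.
\]
The relevant tuples fill a set of volume at most $Cb\delta^{p-1}$, on which $\Delta(z)^2\le C\delta^{p(p-1)}$. Therefore
\begin{equation}\label{E:Yp}
\E[Y_p;\Omega]\le C\ell b^{3/2}(\delta\sqrt b)^{p^2-1}=k\ell\cdot k^{-\gamma(p^2-1)/2+o(1)} .
\end{equation}
Since $k\ell\le Ck^{5/3+\gamma}$, this tends to $0$ when $p^2>3+10/(3\gamma)$. Take the least such $p$.
\end{proof}

\section{The bridge representation}\label{S:main}

We prove Theorem~\ref{T:main} for $\cC^N$, which has no floor, with a bound independent of $N$. Proposition~\ref{P:buffer} removes the lines past index $n$, and Proposition~\ref{P:cut} separates the components of $G$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $h\le k^{1/3}$, since otherwise~\eqref{E:main} is trivial for large $C$. Let $N>n$, and construct $\cB^N$ and $\cZ^N$ from $\cC^N$ as $\cB$ and $\cZ$ are constructed from $\cL$.

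\textbf{Step 1: Reduction to one interval.} Condition on all grid values of $\cC^N$. The conditional laws of $(\cB^N|_{[k]\times[0,t]},\cZ^N)$ and $(\cC^N|_{[k]\times[0,t]},\cZ^N)$ are products over the $\ell$ grid intervals. So it suffices to bound the expected conditional distance on each interval and add the results.

Fix an interval, and use the notation of Section~\ref{S:bridges} for its endpoints. Let $S=\{i<n:u_i>\delta,\ v_i>\delta\}$. Cutting $[1,n]$ after each $i\in S$ gives the components of the graph, and $\cB^N$ has law $\mu^S$, the product of the measures $\mu_I$ over these components. The law $\mu_{[1,n]}$ is $\mu^S$ conditioned on nonintersection. By~\eqref{E:product}, this event has probability $\prod(1-R_{ab})$, taken over pairs $a<b\le n$ in different components. By~\eqref{E:pi}, this is at least $\prod_{i\in S}p_i$. Hence $\dtv(\mu^S,\mu_{[1,n]})\le\sum_{i\in S}(1-p_i)$. By Proposition~\ref{P:buffer}, the conditional distance on our interval is at most
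\begin{equation}\label{E:split}
2\sum_{i\le k}\ \sum_{n<j\le N}R_{ij}+\sum_{i\in S}(1-p_i).
\end{equation}

\textbf{Step 2: The distant lines.} By~\eqref{E:scaling}, the gaps of $\cC^N$ at a nonnegative time have the law of the gaps of $\xi$, times a factor that is at least $1$. Apply Lemma~\ref{L:geometric} at both ends of the interval. With $d=j-i$, the first inequality in~\eqref{E:twosided} gives
\[
\E R_{ij}\le\exp\Big(-\frac{cd}{hj^{2/3}}\Big)+Cje^{-d}.
\]
In~\eqref{E:split} we have $d>m$ and $j\le k+d$, and each value of $d$ occurs at most $k$ times. The terms $Cje^{-d}$ thus sum to at most $Ck^2e^{-m}$. The remaining terms with $d\le k$ sum to at most $k^2\exp(-cm/(hk^{2/3}))$. Since $k^{1/3}/h\ge1$, those with $d>k$ sum to at most
\[
k\sum_{d>k}e^{-cd^{1/3}/h}\le k^2\int_1^\infty e^{-cz^{1/3}k^{1/3}/h}\,dz\le Ck^2e^{-ck^{1/3}/h}.
\]
As $k^{1/3}/h\ge m/(hk^{2/3})$, we obtain
\begin{equation}\label{E:far}
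\E\sum_{i\le k}\ \sum_{n<j\le N}R_{ij}\le Ck^2\exp\Big(-\frac{cm}{1+hk^{2/3}}\Big).
\end{equation}

\textbf{Step 3: The cuts.} If $\delta=\infty$ then $S$ is empty. Otherwise, fix $i<n$ and let $r=h/\delta$. By Proposition~\ref{P:cut},
\begin{equation}\label{E:cut1}
\E[1-p_i;\,i\in S]\le(1+\delta^2/h)\,\p(i\in S,\ D_i<r),
\end{equation}
where $D_i$ is now the minimum of $\Gamma=\cC_i^N-\cC^N_{i+1}$ on our interval. For a function $f$ on this interval, let $\bar f$ be the affine function with the same endpoint values, and let $H(f)=\max(\bar f-f)$. The functional $H$ is convex. On the event in~\eqref{E:cut1} we have $H(\Gamma)>\delta-r$.

By~\eqref{E:scaling}, $\E\Gamma$ is a concave function of time, so $H(\Gamma)\le H(\Gamma-\E\Gamma)$. For independent Brownian motions, $H(B_1-B_2)$ is the maximum of a bridge of variance $4$ and length $h$. It exceeds $z>0$ with probability $e^{-z^2/(2h)}$. Suppose that $\delta^2\ge4h$, and put $a=\delta-2r$, so that $a\ge\delta/2$ and $a^2\ge\delta^2-4h$. Markov's inequality and Lemma~\ref{L:convex}, applied to $(H-a)_+$, give
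\begin{equation}\label{E:cut2}
\p(i\in S,\ D_i<r)\le\frac1r\int_a^\infty e^{-z^2/(2h)}dz\le\frac h{ra}e^{-a^2/(2h)}\le2e^2e^{-\delta^2/(2h)} .
\end{equation}
The final bound is trivially true when $\delta^2<4h$. Combining \eqref{E:split}--\eqref{E:cut2}, and summing over $i<n\le2k$ and the $\ell$ intervals, proves the theorem for $\cC^N$.

\textbf{Step 4: Passing to the limit.} The law of the bridge representation is a weakly continuous function of the grid values, at any strictly ordered configuration with no gap equal to $\delta$. The grid values of $\cL$ almost surely form such a configuration. Therefore, if we keep only the first $p$ lines in $\cZ^N$ and $\cZ$, both pairs in Step 1 converge in law to their counterparts for $\cL$. Total variation distance is lower semicontinuous under weak convergence, so the bound holds in the limit for each $p$. Now let $p\to\infty$.
\end{proof}

\begin{remark}\label{R:half}
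The factor $1/2$ in the first exponent of~\eqref{E:main} cannot be increased. Fix $\delta>0$ such that $\cL_1(0)-\cL_2(0)\in(\delta,\delta+\epsilon)$ with positive probability for every $\epsilon>0$. Take $\ell=1$, $h\to0$ and $k=m=\lceil h^{-2}\rceil$. By continuity, the first gap lies in $(\delta,\delta+\epsilon)$ at both times $0$ and $h$ with probability bounded below. On this event, \eqref{E:product} shows that $\cB_1$ and $\cB_2$ meet with probability at least $R_{12}\ge e^{-(\delta+\epsilon)^2/(2h)}$. Meanwhile the second term in~\eqref{E:main} is $O(\exp(-ch^{-5/3}))$.
\end{remark}

\section{Failure of the representation on coarser grids}\label{S:fail}

To detect the missing floor, we place an artificial line above the ensemble. By the product formula, this line finds it much easier to avoid the top $n$ bridges than the top $2n$. This is only possible if the top lines sink when lines $n+1,\dots,2n$ are removed.

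\begin{proof}[Proof of Theorem~\ref{T:fail}]
We only use the interval $[0,h]$. Let $x=\cL(0)$ and $y=\cL(h)$.

\textbf{Step 1: Very large mesh.} Suppose that $h>n^{1/2}$. By stationarity, $\cL_1(h/2)-(x_1+y_1)/2$ is $h^2/4$ plus a tight error. By \cite[Lemma 3.2]{DV}, at time $h/2$ any one of at most $n$ nonintersecting bridges deviates from its chord by more than $a\sqrt h$ with probability at most $e^{Cn-ca^2}$. So with probability tending to $1$, $\cB_1(h/2)-(x_1+y_1)/2\le C\sqrt{nh}=o(h^2)$. This proves the theorem in this case.

From now on assume that $C_0n^{1/3}/\log n\le h\le n^{1/2}$. Let $M=n^{1/10}$ and $f_\pm(s)=-s^2\pm M$. By~\eqref{E:rigid},
\begin{equation}\label{E:tube}
\p(f_-<\cL_2<\cL_1<f_+\text{ on }[0,h])\to1 .
\end{equation}
It is enough to prove that the event $E=\{\cB_1>f_-\text{ and }\cB_2>f_-\text{ on }[0,h]\}$ has probability tending to $0$.

\textbf{Step 2: An extra line.} Introduce a line with index $0$ and endpoints $x_0=2M$, $y_0=-h^2+2M$. With probability tending to $1$, the endpoints have the following properties:
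\begin{enumerate}
\item[(i)] $|x_1|<M$ and $|y_1+h^2|<M$;
\item[(ii)] $\mu_{[1,2n]}(X_1<f_+)\ge1/2$;
\item[(iii)] $\sum_{a=0}^{2n-1}u_a^2\le Cn^{1/3}$ and $\sum_{a=0}^{2n-1}v_a^2\le Cn^{1/3}$.
\end{enumerate}
Indeed, (i) is part of~\eqref{E:tube}. By the Brownian Gibbs property and Lemma~\ref{L:mono}, the conditional law of the top $2n$ lines of $\cL$ given $x,y$ dominates $\mu_{[1,2n]}$. So (ii) follows from~\eqref{E:tube} and Markov's inequality. Property (iii) follows from (i), Lemma~\ref{L:squares} and stationarity.

Fix endpoints satisfying (i)--(iii). If $C_0$ is large enough, the second inequality in~\eqref{E:twosided} gives
\begin{equation}\label{E:Rlow}
R_{0j}\ge e^{-Cn^{1/3}/h}\ge n^{-1/10},\qquad1\le j\le2n.
\end{equation}

\textbf{Step 3: The cost of avoiding a parabola.} Let $\alpha(f)$ be the probability that a bridge from $x_0$ to $y_0$ stays above $f$. This bridge is $2M-hs+B(s)$, where $B$ is a bridge from $0$ to $0$. Applying the Cameron--Martin formula to the shift $s(h-s)$ gives
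\[
\alpha(f_\pm)=e^{-h^3/12}\,\E\Big[e^{-\int_0^hB};\ B>-2M\pm M\Big].
\]
For $h\ge1$, the standard small ball estimate gives $\p(|B|<M)\ge\p(|B|<1)\ge e^{-Ch}$. Hence
\begin{equation}\label{E:alpha}
\alpha(f_-)\le e^{-h^3/12+3Mh},\qquad\alpha(f_+)\ge e^{-h^3/12-Mh-Ch}.
\end{equation}

\textbf{Step 4: The top lines sink.} By (ii), we have $P_{[0,2n]}/P_{[1,2n]}=\int\alpha(X_1)\,d\mu_{[1,2n]}\ge\alpha(f_+)/2$. Also, $\mu_{[0,n]}|_{[1,n]}$ has density $\alpha(X_1)P_{[1,n]}/P_{[0,n]}$ with respect to $\mu_{[1,n]}$. Using~\eqref{E:product}, \eqref{E:Rlow}, \eqref{E:alpha} and $Mh\le n^{3/5}$, we get
\begin{align*}
\mu_{[0,n]}(X_1>f_-)&\le\alpha(f_-)\frac{P_{[1,n]}}{P_{[0,n]}}
=\alpha(f_-)\frac{P_{[1,2n]}}{P_{[0,2n]}}\prod_{j=n+1}^{2n}(1-R_{0j})\\
&\le2\exp\big(Cn^{3/5}-n^{9/10}\big)\to0 .
\end{align*}
Let $p\le n$ be the size of the component of $G$ containing $(1,1)$, so that $(\cB_1,\dots,\cB_p)$ has law $\mu_{[1,p]}$ on $[0,h]$. Under $\mu_{[0,n]}$, the lines $(X_0,\dots,X_{p-1})$ have higher endpoints and a floor $X_p$. By Lemma~\ref{L:mono} they dominate $(\cB_1,\dots,\cB_p)$. If $p\ge2$, the conditional probability of $E$ is therefore at most $\mu_{[0,n]}(X_1>f_-)$. If $p=1$, then $\cB_1$ is an unconditioned bridge with endpoints below $x_0,y_0$, and the conditional probability of $E$ is at most $\alpha(f_-)$. This tends to $0$ by~\eqref{E:alpha}, since $M=o(h^2)$.
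\end{proof}

\section{The exact modulus of continuity}\label{S:levy}

\begin{proof}[Proof of Theorem~\ref{T:levy}]
Constants may depend on $t$ and on the auxiliary parameters $\beta,\epsilon,\gamma$. Write $\omega(f,r)$ for the modulus of continuity of a function $f$ on $[0,t]$. Then $\omega(\cL_k,r)$ and $\omega(\cA_k,r)$ differ by at most $2tr$. Since $\omega$ is monotone, it suffices to prove the limit along geometric sequences of values of $r$, with ratios arbitrarily close to $1$. Along such a sequence, events of probability $O(r^c)$ occur only finitely often.

\textbf{Step 1: The upper bound.} Fix $\beta>10$ and a small $\epsilon>0$. By~\eqref{E:rigid} and the Borel--Cantelli lemma, there is an almost surely finite $Q$ such that
\[
\omega(\cA_k,t)\le Qk^{-1/3}\log(k+1)\qquad\text{for all }k .
\]
Thus $\omega(t)<\infty$, and the lines with $k>r^{-3/2-\epsilon}$ contribute $o(\sqrt r)$ to $\omega(r)$.

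For a Brownian motion $B$ and small $r$, \cite[Lemma 1.1.1]{CR} gives $\p(\omega(B,r)\ge a\sqrt r)\le Cr^{-1}e^{-a^2/(4+\epsilon)}$ for all $a>0$. Apply Lemma~\ref{L:convex} to $g(f)=(\omega(f,r)/\sqrt r-a)_+$. For $a\ge1$ and every $k$, we find
\[
\p\big(\omega(\cA_k,r)\ge(a+1)\sqrt r\big)\le\E g(B)\le Cr^{-1}e^{-a^2/(4+\epsilon)} .
\]
Take $a^2=\beta\log(1/r)$ and sum over $k\le r^{-3/2-\epsilon}$. The total is at most $Cr^{\beta/(4+\epsilon)-5/2-\epsilon}$, which is $O(r^c)$ for small $\epsilon$. So the upper limit is at most $\sqrt\beta$.

\textbf{Step 2: The lower bound.} Fix $\beta\in(0,10)$, and choose $\gamma>0$ so small that $\theta:=(5+3\gamma)/(2+6\gamma)>\beta/4$. Let $k=\lfloor r^{-1/(2/3+2\gamma)}\rfloor$, and take $\cB$ with the parameters of Proposition~\ref{P:components}. As $r\to0$, we have $r/h\to0$ and $k\ell=r^{-\theta+o(1)}$.

The graph $G$ has $Y_2$ edges. By~\eqref{E:Yp} and Markov's inequality, $Y_2\le k\ell/4$ outside an event of probability $O(k^{-\gamma})$. In that case at least $k\ell/2$ vertices $(i,j)$ with $i\le k$ are isolated. Given the grid values, the increments $\cB_i(s_{j-1}+r)-\cB_i(s_{j-1})$ at these vertices are independent Gaussians of variance $2r(1-r/h)$. Whatever its mean, each exceeds $\sqrt{\beta r\log(1/r)}$ in absolute value with probability at least $r^{\beta/4+o(1)}$. The probability that none does is at most $\exp(-r^{\beta/4-\theta+o(1)})$. By Theorem~\ref{T:main}, it follows that
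\[
\p\big(\omega(r)\le\sqrt{\beta r\log(1/r)}\big)=O(r^c).
\]
So the lower limit is at least $\sqrt\beta$. Letting $\beta\to10$ in both steps completes the proof.
\end{proof}

\end{document}
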